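\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fj}{\mathfrak j}
\newcommand{\hP}{\widehat P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
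\newcommand{\para}{\par\medskip\refstepcounter{para}\noindent{\bf(\thepara)}\qquad}

\begin{document}
\title{Smoothing of Affine Varieties in Codimension $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the smoothability in codimension $k$ of an affine variety depends only on the formal neighborhood of the locus where it is not a complete intersection. If this locus has codimension at least $k$, then finitely many complete local rings decide the question, whatever happens in deeper strata. In particular, rational singularities are smoothable in codimension two. For canonical singularities, smoothability in codimension three is a property of the transversal threefold singularities; the analogue in codimension four is false.
\end{abstract}
\maketitle

\section{Introduction}

\para
A variety is {\em smoothable in codimension $k$} if it is the special fiber of a flat family whose general fiber is smooth in codimension $k$. Altmann and van Straten \cite{AS} established this property, with $k=3$, for the cones over the toric Fano varieties of flag quivers. Their proof rests on a combinatorial control of $T^1$ and $T^2$ along all strata of these cones. For an arbitrary non-isolated singularity there is no such control. The deep strata may carry genuine obstructions, and one would expect them to interfere with the smoothing of the shallow ones.

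We show that they do not, up to and including the first codimension in which the variety fails to be a local complete intersection (lci). Let $X$ be any affine variety over $\C$, and let $D\subseteq X$ be its non-lci locus. For every $k$, {\em the variety $X$ is smoothable in codimension $k$ if and only if its completion along $D$ is formally so}, cf.\ Theorem~\ref{th-main}. If $D$ has codimension at least $k$, then this holds {\em if and only if the complete local rings of $X$ at the finitely many $k$-codimensional points in $D$ are smoothable}, cf.\ Corollary~\ref{cor-local}. Nothing is assumed in higher codimension, and the local smoothings need not be compatible along the singular strata that connect these points. Theorem~\ref{th-unob} is a version for varieties that are merely unobstructed in codimension $k-1$.

As a consequence, every affine variety with rational singularities is smoothable in codimension two (Corollary~\ref{cor-rat}). For $k=3$, we obtain a necessary and sufficient condition for all canonical singularities (Corollary~\ref{cor-can}). For the toric Gorenstein singularity of an arbitrary lattice polytope, it is a separate condition on each two-dimensional face (Corollary~\ref{cor-toric}). Example~\ref{ex-sharp} shows that the assumption on the codimension of $D$ cannot be relaxed. Affineness is essential, too: \cite[(6.4)]{AS} contains projective Fano varieties whose conifold strata cannot be smoothed.

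The idea is to substitute functions on $X$ for the deformation parameters, which never destroys flatness. A substitution $t\mapsto ht$ clears the poles of a deformation that is defined only on an open subset. A substitution of high order along $D$ turns a deformation of the completion into one of the ring itself.

\para
The substitution of functions for parameters is familiar from the work of Herzog \cite{He} and Buchweitz \cite{Bu} on strongly unobstructed algebras. Huneke and Ulrich \cite{HU1,HU2} studied smoothability in codimension $k$ by means of generic linkage. For Cohen--Macaulay local rings, the special case in which $D$ has codimension greater than $k$ is accessible by their methods, and we claim no novelty for it. Deformations of high order that smooth the double curves of certain surfaces occur in van Straten's work on series \cite{vS}. Theorem~\ref{th-approx} is modeled on Elkik's approximation theorem \cite{El}, with unobstructedness in the role of smoothness.

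Smoothing criteria for non-isolated lci singularities were given by Tziolas \cite{Tz}, who also works with the completion along the singular locus, and by Fantechi and Mir\'o-Roig \cite{FM}. In the toric case, Filip \cite{Fi} has constructed formal smoothings of non-isolated Gorenstein threefolds, and Filip and Zalar \cite{FZ} have shown that affine terminal Gorenstein fourfolds are unobstructed.

\para
In \S\ref{sec-sol} we set up the deformation theory of a solution of an arbitrary system of polynomial equations. In this generality, \S\ref{sec-den} extends deformations from a localization, and \S\ref{sec-desc} from a completion. The smoothing theorems are proved in \S\ref{sec-smooth}. Finally, \S\ref{sec-appl} applies them to rational, canonical, and toric singularities.

\section{Deformations of solutions}\label{sec-sol}

\para
All rings are $\C$-algebras. Let $P$ be a Noetherian ring, let $\Phi=(\Phi_1,\dots,\Phi_m)$ be polynomials over $P$ in $l$ variables, and fix $y\in P^l$ with $\Phi(y)=0$.

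\begin{definition}
A {\em deformation} of $y$ over $P$ is an element $Y\in P[[u]]^l$ with $\Phi(Y)=0$ and $Y(0)=y$. Here $u=(u_1,\dots,u_r)$ is any finite set of parameters. Replacing $P[[u]]$ with $P[u]/(u)^{n+1}$, we obtain the deformations {\em of order $n$}. A deformation $Y'(u,s)$ {\em enlarges} $Y$ if $Y'(u,0)=Y(u)$.
\end{definition}

Thus, an enlargement is a deformation of the solution $Y$ over the ring $P[[u]]$.

Denote by $N=N(y)$ the kernel and by $\Ob$ the cokernel of the Jacobian matrix $d\Phi(y):P^l\to P^m$. Both modules commute with flat base change. The linear part of a deformation $Y$ is a map $\kappa_Y:P^r\to N$. Write $V_n$ for the $\C$-vector space of forms of degree $n$ in the parameters. Taylor's formula gives the following two facts.
\begin{itemize}
\item[(T1)] A deformation of order $n$ extends to order $n+1$ if and only if its obstruction in $\Ob\otimes V_{n+1}$ vanishes; this is the class of the value of $\Phi$ on any lift. The extensions form a torsor under $N\otimes V_{n+1}$.
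\item[(T2)] If $\sigma\in P[[t]]^r$ satisfies $\sigma(0)=0$, then $Y(\sigma)$ is a deformation of $y$ with parameters $t$. For $\tau\in P^r\otimes V_{n+1}$ we have
\[
Y(\sigma+\tau)\equiv Y(\sigma)+\kappa_Y(\tau)\mod (t)^{n+2}.
\]
\end{itemize}
Note that the coefficients of $\sigma$ are taken from $P$, and not from $\C$.

\begin{definition}
Let $\fq\subset P$ be a prime ideal. A deformation $Y$ is {\em full at $\fq$} if $\kappa_Y$ is surjective at $\fq$. The solution $y$ is {\em unobstructed at $\fq$} if every deformation of finite order over $P_\fq$ extends to the next order. If $P$ is local and $\fq$ is maximal, we omit ``at $\fq$''.
\end{definition}

\begin{lemma}\label{lem-full}
Let $P$ be local.
\begin{enumerate}
\item If $Y$ is full, then every deformation of $y$, of finite or infinite order, has the form $Y(\sigma)$.
\item $y$ is unobstructed if and only if it has a full deformation.
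\item If $P\to P'$ is a flat local map of Noetherian rings, then $y$ is unobstructed over $P$ if and only if it is so over $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $Z(t)$, start with $\sigma=0$. If $Z\equiv Y(\sigma)$ modulo $(t)^{n+1}$, then the difference in degree $n+1$ lies in $N\otimes V_{n+1}$. So it equals some $\kappa_Y(\tau)$, and we replace $\sigma$ with $\sigma+\tau$.

(2) If $y$ is unobstructed and $\nu_1,\dots,\nu_r$ generate $N$, then $y+\sum u_j\nu_j$ extends to all orders. The converse follows from (1).

(3) A full deformation over $P$ remains full over $P'$. For the other direction, use that $\Ob\to\Ob\otimes_PP'$ is injective.
\end{proof}

\para
Unobstructedness is inherited by deformations. This will allow us to improve a deformation step by step.

\begin{lemma}\label{lem-total}
Let $y$ be unobstructed at $\fq\subset P$, and let $Z(t)$ be any deformation of $y$. Then $Z$, considered as a solution over $P[[t]]$, is unobstructed at $\fq':=(\fq,t)$. Moreover, the restriction map $N(Z)_{\fq'}\to N(y)_\fq$ is surjective.
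\end{lemma}

\begin{proof}
The ring $P_\fq[[t]]$ is the $(t)$-adic completion of $P[[t]]_{\fq'}$, and the restriction map factors through the reduction modulo $(t)$. By Lemma~\ref{lem-full}(3), we may therefore assume that $P=P_\fq$.

Let $Y$ be full and write $Z=Y(\sigma)$. Then $Y(\sigma(t)+s)$ is a deformation of $Z$ with parameters $s$. Its linear coefficients $\nu_j\in N(Z)$ restrict to generators of $N(y)$. This proves the surjectivity, and it remains to show that the $\nu_j$ generate $N(Z)$.

Put $Z_i:=Z(t_1,\dots,t_i,0,\dots,0)$. Since $t_i$ is not a zero divisor in $P[[t_1,\dots,t_i]]$, the kernel of $N(Z_i)\to N(Z_{i-1})$ equals $t_iN(Z_i)$. By Nakayama's lemma and induction on $i$, the restrictions of the $\nu_j$ generate every $N(Z_i)$.
\end{proof}

\section{Clearing denominators}\label{sec-den}

\para
We will use freely that excellence is preserved by localization, by extensions of finite type, and by completion along an ideal; see \cite{KS} for the last statement. In particular, it passes from $P$ to $P[[t]]$. The following form of Artin approximation is a consequence of Popescu's theorem.

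\begin{theorem}[\cite{St}, Tag 0AH5]\label{th-pop}
Let $P$ be excellent, and let $H\subseteq P[[u]]$ be the henselization of $P[u]$ along $(u)$. For every $n\geq1$, every solution of $\Phi=0$ in $P[[u]]$ is congruent modulo $(u)^n$ to a solution in $H$.
\end{theorem}

Deformations with entries in $H$ will be called {\em algebraic}. Each of them comes from a solution in an \'etale $P[u]$-algebra $B$ with $B/(u)=P$.

\para
A deformation over a localization of $P$ may have arbitrarily bad denominators. Those of an algebraic one grow at most geometrically, as in Eisenstein's classical theorem on algebraic power series.

\begin{proposition}\label{prop-den}
Let $P$ be an excellent domain, let $\Sigma\subseteq P\setminus\{0\}$ be a multiplicative set, and let $Y$ be a deformation of $y\in P^l$ over $P_\Sigma$. For every $n\geq 1$, there are an $h\in\Sigma$ and a deformation $Z$ of $y$ over $P$ such that
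\[
Z(u)\equiv Y(hu)\mod (u)^n.
\]
\end{proposition}

\begin{proof}
For $h\in\Sigma$, consider the subring $P[[u/h]]\subseteq P_\Sigma[[u]]$ and its ideal $\fn_h$ of series without constant term. For $h'\in\Sigma$, both $\fn_h$ and $\frac1{h'}\fn_h$ are contained in $\fn_{hh'}$. Hence, with $\fn:=\bigcup_h\fn_h$, the sum $E:=P_\Sigma\oplus\fn$ is a ring containing $P_\Sigma[u]$, and $\fn$ is an ideal of $E$.

The pair $(E,\fn)$ is henselian. Indeed, by Gabber's criterion \cite[Tag 09XI]{St}, we have to check that $1+\fn$ consists of units, and that every polynomial $T^d(T-1)+c_dT^d+\dots+c_0$ with $d\geq1$ and $c_i\in\fn$ has a root in $1+\fn$. Each instance involves a single $\fn_h$, and it holds because $P[[u/h]]$ is $\fn_h$-adically complete.

By the universal property of the henselization, $E$ contains the henselization of $P_\Sigma[u]$ inside $P_\Sigma[[u]]$. So Theorem~\ref{th-pop} provides a deformation $Y'\equiv Y$ modulo $(u)^n$ with entries in $E$. The finitely many entries of $Y'-y$ belong to a common $\fn_h$. Thus $Z(u):=Y'(hu)$ has entries in $P[[u]]$.
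\end{proof}

\begin{proposition}\label{prop-enl}
Let $P$ be an excellent domain. Every deformation of $y$ has an enlargement that is full at all primes where $y$ is unobstructed. In particular, these primes form an open subset of $\Spec P$.
\end{proposition}

\begin{proof}
The locus where a deformation is full is open, and it can only grow under enlargement. Since $P$ is Noetherian, there is an enlargement $Z(t)$ for which it is maximal.

Let $y$ be unobstructed at $\fq$. By Lemmas~\ref{lem-total} and \ref{lem-full}(2), the solution $Z$ has a full deformation over $P[[t]]_{\fq'}$. Apply Proposition~\ref{prop-den} to it, with $P[[t]]$ in the place of $P$ and with $n=2$. We obtain an enlargement $Z'(t,s)$ of $Z$ whose $s$-linear coefficients generate $N(Z)_{\fq'}$. By the surjectivity in Lemma~\ref{lem-total}, $Z'$ is full at $\fq$ as a deformation of $y$. By maximality, so is $Z$.

Conversely, $y$ is unobstructed wherever $Z$ is full. This gives the openness.
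\end{proof}

\section{Descent from a completion}\label{sec-desc}

\para
We now approximate deformations over a completion by global ones. No assumption is made about the obstructions along the center $V(\fm)$ of the completion, or about those outside $\Spec P_\Sigma$.

\begin{theorem}\label{th-approx}
Let $P$ be an excellent regular domain, $\fm\subseteq P$ an ideal, and $\hP$ the $\fm$-adic completion of a localization $P_\Sigma$. Assume that $y\in P^l$ is unobstructed at all primes of $P_\Sigma$ that do not contain $\fm$. Let $Y(t)$ be a deformation of $y$ over $\hP$, and let $n\geq1$. Then there are a deformation $Z(t)$ over $P$ and an element $h\in P$, invertible in $\hP$, such that
\[
Z(t/h)\equiv Y(t)\mod (\fm,t)^n\,\hP[[t]].
\]
\end{theorem}

\begin{proof}
We may assume that $\hP\neq0$. After inverting $1+\fm P_\Sigma$, we may also assume that $P_\Sigma\to\hP$ is faithfully flat. The ring $\hP$ is excellent and regular, hence a finite product of excellent domains. By Lemma~\ref{lem-full}(3), $y$ is unobstructed at the primes of $\hP$ outside $V(\fm)$. Applying Proposition~\ref{prop-enl} to each factor, we find an enlargement $Y'(t,s)$ of $Y$ that is full at all of them. Let $r$ be its total number of parameters and $\kappa$ its linear part.

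Write $N$ for $N(y)_\Sigma$ and $\widehat N:=N\otimes\hP$. The cokernel of $\kappa:\hP^r\to\widehat N$ is killed by some power $\fm^c$. Therefore
\begin{equation}\label{eq-dense}
\widehat N\;=\;N+\fm^{c+n}\widehat N\;=\;N+\kappa(\fm^n\hP^r).
\end{equation}

By induction on $j$, we construct deformations $Z_j(t)$ of order $j$ over $P_\Sigma$ and substitutions $\sigma_j\in\hP[[t]]^r$ with $Y'(\sigma_j)\equiv Z_j$ modulo $(t)^{j+1}$. Start with $Z_0=y$ and $\sigma_0=(t,0)$. Over $\hP$, the deformation $Z_j$ is extended by $Y'(\sigma_j)$. So its obstruction vanishes over $\hP$ and, by faithful flatness, over $P_\Sigma$. Let $Z'$ be an extension of $Z_j$ to order $j+1$ over $P_\Sigma$. By (T1) and \eqref{eq-dense},
\[
Z'-Y'(\sigma_j)\equiv\nu+\kappa(\tau)\mod (t)^{j+2}
\]
with $\nu\in N\otimes V_{j+1}$ and $\tau\in\fm^n\hP^r\otimes V_{j+1}$. By (T2), we may take $Z_{j+1}:=Z'-\nu$ and $\sigma_{j+1}:=\sigma_j+\tau$.

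In the limit, we obtain a deformation $Z_\infty=Y'(\sigma)$ over $P_\Sigma$. Since $\sigma\equiv(t,0)$ modulo $\fm^n$, we have $Z_\infty\equiv Y$ modulo $\fm^n$. Now apply Proposition~\ref{prop-den} to $Z_\infty$.
\end{proof}

\para
The next lemma controls what such an approximation preserves. Let $T$ be a regular ring and $\fM$ an ideal in its Jacobson radical. For an ideal $\fj\subseteq T$, let $\hgt^\circ\fj$ be the smallest height of a prime that contains $\fj$ but not $\fM$. The minimum of the empty set is $\infty$.

\begin{lemma}\label{lem-height}
For every $\fj$ there is an $n$ such that $\fj'+\fM^n=\fj+\fM^n$ implies $\hgt\fj'\geq\hgt\fj$ and $\hgt^\circ\fj'\geq\hgt^\circ\fj$.
\end{lemma}

\begin{proof}
Choose $n$ such that the ideal of initial forms of $\fj$ in $\gr_\fM T$ is generated in degrees less than $n$. These generators are initial forms of elements of $\fj'$, too. Hence $\gr_\fM(T/\fj')$ is a quotient of $\gr_\fM(T/\fj)$.

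This remains true after localizing at a maximal ideal, so we may now assume that $T$ is local. Then $\dim T/\fj=\dim\gr_\fM(T/\fj)$. Moreover, $\Proj\gr_\fM(T/\fj)$ is the exceptional divisor of the blow-up of $\Spec T/\fj$ in $\fM$. It is empty if $V(\fj)\subseteq V(\fM)$. Otherwise, its dimension is one less than the largest dimension of a component of $V(\fj)$ not contained in $V(\fM)$. The same holds for $\fj'$, and both inequalities follow.
\end{proof}

\section{Smoothing}\label{sec-smooth}

\para\label{par-setup}
A {\em variety} is an equidimensional scheme of finite type over $\C$ without embedded components. Points need not be closed, and the codimension of $p\in X$ is $\dim\CO_{X,p}$. As usual, $(R_k)$ means regularity at all points of codimension at most $k$.

Let $X=\Spec P/I$ be an affine variety, where $P$ is a polynomial ring and $I$ has height $e$. Choose a row $f=(f_1,\dots,f_a)$ of generators of $I$ and a matrix $g$ whose columns generate their relations. From now on, the system $\Phi$ is the matrix equation
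\[
F\cdot G=0,\qquad\mbox{and}\qquad y:=(f,g).
\]
Let $P'$ be a regular ring that is flat over $P$. The {\em total space} of a deformation $Y=(F,G)$ over $P'$ is the ring $R_Y:=P'[[u]]/(F)$. We recall the description of flatness by the lifting of relations, cf.\ \cite[Part I]{Ar2}. The ring $R_Y$ is flat over $\C[[u]]$, i.e.\ $u$ is a regular sequence, and $G$ generates the relations among $F$. Conversely, every flat embedded deformation of $P'/IP'$ arises in this way. The same holds in finite order, and $(F,G)$ lifts to any flat extension of the ideal $(F)$.

Thus, $y$ is unobstructed at $p\in X$ if and only if the deformations of $\CO_{X,p}$ over the rings $\C[u]/(u)^{n+1}$ always extend. We then call $X$ {\em unobstructed at $p$}. This holds wherever $T^2_X$ vanishes, and in particular at lci points. Outside $X$, the solution $y$ is trivially unobstructed.

All associated primes of $(F)$ have height $e$. This follows, one parameter at a time, from the following standard fact: if $\fp$ is an associated prime of a Noetherian ring $R$ and $t$ is not a zero divisor, then the minimal primes of $\fp+tR$ are associated to $R/tR$. Since $G$ presents the ideal $(F)$, the non-lci locus of $R_Y$ is therefore defined by
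\[
\fj(Y):=(F)+\big(\mbox{minors of size $a-e$ of }G\big)\;\subseteq\;P'[[u]].
\]
In particular, $\fj(y)$ defines the non-lci locus $D\subseteq X$.

\begin{lemma}\label{lem-dom}
Let $P'$ be local, and let $Y,Z$ be deformations over $P'$. Assume either that $Y$ enlarges $Z$, or that $Y$ is full. Then $\hgt\fj(Y)\geq\hgt\fj(Z)$, and $R_Y$ is regular if $R_Z$ is.
\end{lemma}

\begin{proof}
In the first case, $R_Z$ is the quotient of $R_Y$ by a regular sequence, and $\fj(Z)$ is the restriction of $\fj(Y)$. This gives the regularity and, by Krull's theorem, the inequality. In the second case, write $Z=Y(\sigma)$. Then $Y(\sigma(t)+s)$ enlarges $Z$. The coordinate change $u=\sigma(t)+s$ turns it into $Y(u)$ with the additional, unused parameters $t$. So the first case applies.
\end{proof}

\para
A {\em family} for $X$ is a flat morphism $\CX\to\A^r$ from an affine variety whose fiber over $0$ is $X$. We may always {\em shrink} $\CX$ to avoid a closed subset disjoint from $X$, by inverting a function that vanishes on this subset and equals $1$ on $X$.

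An algebraic deformation over $P$, defined over the \'etale $P[u]$-algebra $B$, gives $\CX:=\Spec B/(F)$. The completed local ring of $\CX$ at $p\in X$ is the total space over the completion $\hP_p$ of $P_p$. By (\ref{par-setup}), $\CX$ is a family for $X$ after shrinking. If $\CX_2$ is a family for $\CX_1$, and $\CX_1$ is one for $X$, then lifting the parameters of $\CX_1$ and shrinking makes $\CX_2$ a family for $X$.

We will use two more standard facts. If $W\subseteq\CX$ is closed and irreducible of codimension at most $k$, then each component of $W\cap X$ has codimension at most $k$ in $X$. If a variety over $\A^r$ satisfies $(R_k)$, then so do its fibers over a dense open subset, by generic smoothness.

\begin{proposition}\label{prop-lci}
Every affine variety $X$ has a family $\CX$ that is a smooth variety along $X\setminus D$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-enl}, there is a deformation over $P$ that is full at all lci points. By Theorem~\ref{th-pop} with $n=2$, we may take it to be algebraic. At an lci point $p$, the ideal $I$ is generated by a regular sequence $\varphi_1,\dots,\varphi_e$. The equations $\varphi_i-t_i$ define a deformation over $\hP_p$ with regular total space. Now use Lemma~\ref{lem-dom}.
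\end{proof}

\para
We turn to the main result.

\begin{definition}
$X$ is {\em smoothable in codimension $k$} if it is a closed fiber of a flat morphism from an affine variety to a smooth connected curve whose generic fiber satisfies $(R_k)$. For a completion $\hP$ of a localization of $P$, we call $\hP/I\hP$ {\em formally smoothable in codimension $k$} if there is a one-parameter deformation $Y(t)$ over $\hP$ such that $R_Y[1/t]$ satisfies $(R_k)$. A point $p\in X$ is {\em smoothable} if there is a one-parameter deformation over $\hP_p$ with $R_Y[1/t]$ regular.
\end{definition}

The last condition just says that $\widehat\CO_{X,p}\cong R/tR$, where $R$ is a complete local $\C$-algebra, $t$ is not a zero divisor, and $R[1/t]$ is regular. Indeed, the map $\hP_p\to R/tR$ lifts to $R$ by formal smoothness.

\begin{theorem}\label{th-main}
Let $X$ be an affine variety with non-lci locus $D$, and let $k\geq0$. Let $\Sigma\subseteq P$ be a multiplicative set such that $\Spec P_\Sigma$ contains all points of $D$ that have codimension at most $k$ in $X$, for example $\Sigma=\{1\}$. Denote by $\hP$ the completion of $P_\Sigma$ along $D$. Then $X$ is smoothable in codimension $k$ if and only if $\hP/I\hP$ is formally smoothable in codimension $k$.
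\end{theorem}

\begin{proof}
Let $\CX$ be a smoothing in codimension $k$, and let $t$ be a local parameter of the base curve. The $t$-adic completion of $\CO(\CX)$ is the total space of a deformation over $P$. The total space of the same deformation over $\hP$ is a completion of a localization of $\CO(\CX)$. By excellence, it is flat over $\CO(\CX)$ with regular fibers. So it inherits $(R_k)$ outside $t=0$.

For the converse, let $Y(t)$ be a deformation over $\hP$ such that $R_Y[1/t]$ satisfies $(R_k)$. We proceed in two steps.

\smallskip
{\em Step 1: There is a family $t:\CX_1\to\A^1$ for $X$ all of whose non-lci points of codimension at most $k$ lie in $X$.}

Put $\fm:=\fj(y)$ and $\fM:=(\fm,t)\subseteq T:=\hP[[t]]$. We have $\fj(Y)+(t)=\fM$. So a prime that contains $\fj(Y)$ but not $\fM$ is a non-lci point of $R_Y[1/t]$. Thus $\hgt^\circ\fj(Y)>e+k$.

By Theorems~\ref{th-approx} and \ref{th-pop}, there is, for any $n$, an algebraic deformation $Z(t)$ over $P$ with $Z(t/h)\equiv Y(t)$ modulo $\fM^n$. The substitution $t\mapsto t/h$ is an automorphism of $T$ preserving $\fM$. For large $n$, Lemma~\ref{lem-height} therefore gives
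\begin{equation}\label{eq-ht}
\hgt^\circ\big(\fj(Z)\,T\big)>e+k.
\end{equation}

Let $\CX_1\subseteq\Spec B$ be the family defined by $Z$. After shrinking, every component $W$ of its non-lci locus meets $X$. Suppose that $W\not\subseteq X$ has codimension at most $k$. A generic point $p$ of $W\cap X$ lies in $D$ and has codimension at most $k$, so it belongs to $\Spec P_\Sigma$. Hence $p$ is in the image of the flat map $\Spec T\to\Spec B$. By going down, the generic point of $W$ lifts to a prime of $T$ of the same height, which is at most $e+k$. This prime contains $\fj(Z)$ but not $t$, contradicting \eqref{eq-ht}.

\smallskip
{\em Step 2: Smoothing the remaining lci singularities.}

Apply Proposition~\ref{prop-lci} to the affine variety $\CX_1$. We obtain a family $s:\CX_2\to\A^r$ for $\CX_1$, and we lift $t$ to a function on $\CX_2$. Let $S$ be the union of the components of $\Sing\CX_2$ that have codimension at most $k$. The components of $S\cap\CX_1$ consist of non-lci points and have codimension at most $k$ in $\CX_1$. By Step~1, $t$ vanishes on them. So there is a $c\geq1$ with
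\[
t^c\in(s_1,\dots,s_r)\quad\mbox{on } S.
\]

After shrinking, $(t,s):\CX_2\to\A^{r+1}$ is a family for $X$. For $\lambda\in\C^r$, let $\CX_\lambda\to\A^1$ be its restriction to the curve $s=\lambda t^{c+1}$. On $S\cap\CX_\lambda$ we have an equation $t^c(1-t\varphi)=0$. Inverting $1-t\varphi$, we achieve that $S\cap\CX_\lambda\subseteq X$.

On the other hand, $\CX_2\setminus S$ satisfies $(R_k)$, and so do its fibers over a dense open subset of $\A^{r+1}$. For general $\lambda$, our curve meets this subset. Then the generic fiber of $\CX_\lambda$ satisfies $(R_k)$.
\end{proof}

\begin{corollary}\label{cor-local}
Let $X$ be an affine variety that is lci in codimension $k-1$. Then $X$ is smoothable in codimension $k$ if and only if its finitely many non-lci points of codimension $k$ are smoothable.
\end{corollary}

\begin{proof}
These points $p_1,\dots,p_m$ are generic points of $D$. Let $\Sigma$ consist of the non-zero polynomials that vanish at none of them. Then $\hP=\prod_i\hP_{p_i}$, which is the zero ring if $m=0$. Since $\dim R_Y[1/t]\leq k$, the condition $(R_k)$ means regularity.
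\end{proof}

\para
Beyond the lci case, there is still a local criterion if we ask for $(R_k)$ on the total space, as is done in linkage theory \cite{HU2}.

\begin{theorem}\label{th-unob}
Let $X$ be an affine variety that is unobstructed at all points of codimension less than $k$. The following are equivalent.
\begin{enumerate}
\item There is a family $\CX$ for $X$ such that $\CX$ satisfies $(R_k)$.
\item For every $p\in X$ of codimension at most $k$, there is a deformation over $\hP_p$ whose total space satisfies $(R_k)$.
\end{enumerate}
They imply that $X$ is smoothable in codimension $k$.
\end{theorem}

\begin{proof}
Condition (1) gives (2) by completion, and it gives a smoothing by restriction to a general line through $0\in\A^r$.

Assume (2). The unobstructed locus $U\subseteq X$ is open by Proposition~\ref{prop-enl}. So the obstructed points $p_1,\dots,p_m$ of codimension $k$ are generic points of $X\setminus U$. After adding unused parameters, the given deformations at the $p_i$ form a deformation $Y(t)$ over $\hP=\prod_i\hP_{p_i}$ with $\hgt\fj(Y)>e+k$. Theorem~\ref{th-approx} applies to the semilocal ring of $P$ at the $p_i$, with $\fm=\bigcap_ip_i$. We enlarge the resulting deformation by Proposition~\ref{prop-enl}, and we make it algebraic by Theorem~\ref{th-pop}. This yields an algebraic deformation $Z(t,s)$ over $P$ that is full on $U$ and satisfies $Z(t/h,0)\equiv Y(t)$ modulo $(\fm,t)^n$, with $n$ as large as we wish.

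For every $p\in X$ of codimension at most $k$, we now have $\hgt\fj(Z)>e+k$ over $\hP_p$. For $p=p_i$, this follows from Lemmas~\ref{lem-height} and \ref{lem-dom}. For $p\in U$, it follows from (2) and Lemma~\ref{lem-dom}. Hence, in the family $\CX_1$ defined by $Z$, no component of codimension at most $k$ of the non-lci locus meets $X$. After shrinking, $\CX_1$ is lci in codimension $k$.

Let $\CX_2$ be the family for $\CX_1$ provided by Proposition~\ref{prop-lci}. No component of $\Sing\CX_2$ of codimension at most $k$ meets $\CX_1$. Shrinking $\CX_2$, we obtain (1).
\end{proof}

\begin{example}
Assume that all local rings of $X$ of dimension at most six are Gorenstein of embedding codimension at most three. By \cite{BE}, they and their deformations are given by Pfaffians, so they are unobstructed. Perturbing each independent entry of the skew matrix by its own parameter gives a total space with $(R_6)$. Thus $X$ is smoothable in codimension six, although $X$ itself need not be Pfaffian or even Cohen--Macaulay.
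\end{example}

\section{Rational, canonical, and toric singularities}\label{sec-appl}

\para
The assumption of Corollary~\ref{cor-local} is automatic for reduced varieties if $k=1$, and for normal varieties if $k=2$.

\begin{corollary}\label{cor-rat}
Every affine variety with rational singularities is smoothable in codimension two.
\end{corollary}

\begin{proof}
Let $p\in X$ have codimension two, and choose a coefficient field $K\supseteq\C$ of $\widehat\CO_{X,p}$. This ring is a rational surface singularity over $K$, and we have to smooth it over the same field. Its minimal resolution is defined over $K$ and has a versal deformation over a power series ring $K[[v]]$. By rationality, this blows down to a deformation of the singularity \cite{Wa}. The construction commutes with field extensions. Over $\overline K$, it yields a finite cover of the Artin component \cite{Ar1}, whose general fiber is smooth. Hence the discriminant is a proper closed subset of $\Spec K[[v]]$. Since $K$ is infinite, some $K$-rational line through the origin is not contained in it. So $p$ is smoothable, and Corollary~\ref{cor-local} applies.
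\end{proof}

\begin{corollary}\label{cor-can}
Let $X$ be an affine variety with canonical singularities. Then $X$ is smoothable in codimension three if and only if its non-lci points of codimension three are smoothable.

If $X$ is terminal and Gorenstein, then it is always smoothable in codimension three. It is smoothable in codimension four if and only if its non-lci points of codimension four are smoothable.
\end{corollary}

\begin{proof}
General hyperplane sections preserve both classes. Canonical surface singularities and terminal Gorenstein threefold singularities are hypersurfaces, cf.\ \cite[Chapters 4 and 5]{KM}. So $X$ is lci in codimension two or three, respectively.
\end{proof}

\para
For a lattice polytope $\Delta$, let $X_\Delta$ be the toric Gorenstein variety defined by the cone over $\Delta\times\{1\}$. A face $F$ of dimension $k-1$ corresponds to an orbit of codimension $k$. This orbit has an open neighborhood of the form $X_F\times(\C^*)^d$.

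\begin{corollary}\label{cor-toric}
For every lattice polytope $\Delta$, the variety $X_\Delta$ is smoothable in codimension three if and only if $X_F$ is smoothable for every two-dimensional face $F$.

More generally, assume that $X_F$ is lci for all faces of dimension at most $k-2$. Then $X_\Delta$ is smoothable in codimension $k$ if and only if $X_F$ is smoothable for every face of dimension $k-1$.
\end{corollary}

\begin{proof}
Edges give $A_n$-singularities, so the first claim is a case of the second. For $\dim F=k-1$, the variety $X_F$ is lci outside its vertex. By Corollary~\ref{cor-local}, it is smoothable if and only if the vertex is.

The non-lci points of codimension $k$ of $X_\Delta$ are generic points of the orbits of such faces. If $X_F$ is smoothable, then so is $X_F\times(\C^*)^d$, and hence each of its points. So Corollary~\ref{cor-local} applies.

Conversely, let $\CX$ be a smoothing of $X_\Delta$ in codimension $k$. The closure of the singular locus of the generic fiber meets $X_\Delta$ in codimension greater than $k$. Thus it misses a general closed point $z$ of the orbit of $F$. Together with $t$, lifts of local coordinates on $(\C^*)^d$ define a flat map $(\CX,z)\to(\C^{d+1},0)$. Its special fiber is the germ of $X_F$, and $\CX$ is smooth near $z$ outside $t=0$. So its general fiber is smooth, and a general line yields a smoothing of the vertex of $X_F$.
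\end{proof}

If the polygon $F$ has primitive edges, then $X_F$ is smoothable if and only if $F$ is a Minkowski sum of primitive segments and unimodular triangles \cite{Al}. So the criterion is completely explicit for all polytopes with primitive edges. For general polygons, we refer to \cite{CFP,Fi}. Note that no matching condition appears along a common edge of two faces.

\begin{example}
Let $Q$ be any connected quiver without oriented cycles, and let $\Delta(Q)$ be its reflexive polytope. The proper faces of dimension at most three are listed in \cite[(4.2)]{AS}. The polygons among them are unit triangles and unit squares. Hence $X_{\Delta(Q)}$ is smoothable in codimension three whenever $\dim\Delta(Q)\geq3$, whether or not $Q$ is a flag quiver.

The three-dimensional proper faces are unit tetrahedra, pyramids over the unit square, prisms over the unit triangle, and octahedra. The first three give $\C^4$ and the hypersurfaces $x_1x_2=x_3x_4$ and $x_1x_2=x_3x_4x_5$ in $\C^5$. The octahedron gives the Segre cone over $(\mathbb P^1)^3$, which is rigid. Thus, for $\dim\Delta(Q)\geq4$, the variety $X_{\Delta(Q)}$ is smoothable in codimension four if and only if no face of $\Delta(Q)$ is an octahedron.
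\end{example}

\para
We conclude by showing that ``lci in codimension $k-1$'' cannot be weakened to ``lci in codimension $k-2$'' in Corollary~\ref{cor-local}, even if all points of codimension at most $k$ are smoothable. For toric Gorenstein singularities, the local criterion thus breaks down in codimension four.

\begin{example}\label{ex-sharp}
Let $C\subseteq\C^8$ be the anticanonical cone over the del Pezzo surface of degree seven. It is a toric Gorenstein threefold and not a complete intersection. By \cite{Al}, $T^1_C$ is concentrated in degree $-1$, and the reduced versal base is a line along which $C$ is smoothed. Put
\[
X:=(C\times\C^3)/\{\pm1\},
\]
and let $z_1,z_2,z_3$ be the coordinates of $\C^3$. The only fixed point is the origin, and the canonical module of $C\times\C^3$ is generated in the even degree $1+3$. So $X$ is a toric Gorenstein sixfold that is smooth in codimension two. Away from the origin, its singular locus is covered by the charts $\{z_i\neq0\}\cong C\times\C^2\times\C^*$. Hence {\em every point of codimension at most five is smoothable}.

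Nevertheless, {\em $X$ is not smoothable in codimension four}. To see this, let $R$ be the total space of any one-parameter deformation of $\widehat\CO_{X,0}$. The double cover is \'etale over the punctured spectrum, so it lifts there to every order in $t$. Since $C\times\C^3$ has depth at least three at the origin, its functions lift as well, as in \cite{Sch}. Thus $R$ is the ring of invariants of an equivariant deformation $\widetilde R$ of the formal germ of $C\times\C^3$.

Lift the $z_i$ to anti-invariant elements of $\widetilde R$. Then $\widetilde R$ is a deformation of $C$ over $\C[[z,t]]$. It is induced from the reduced versal base by a single series $\tau(z,t)$. Its restriction to $z=0$ is equivariant, with trivial action on $t$. Since $T^1_C$ has no non-zero invariants, this restriction is trivial. Hence $\tau(0,t)=0$.

So $V(\tau)\subseteq\Spec\C[[z,t]]$ has a component of dimension at least three that contains the $t$-axis. Over this component the family is trivial, and the vertices of the fibers form a subvariety $W\subseteq\Spec\widetilde R$. Since $C$ is not a complete intersection, $\widetilde R$ is singular along $W$. The fixed locus of the involution meets $t=0$ only in the origin, so it has dimension at most one and does not contain $W$. Therefore the seven-dimensional ring $R$ is singular along the image of $W$. This image has codimension at most four and is not contained in $t=0$. Thus $R[1/t]$ does not satisfy $(R_4)$.
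\end{example}

\end{document}
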